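# Subset selection for low rank approximation by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff and Yasuda [WY23] prove one headline theorem for each half of their title: offline column subset selection for general entrywise losses, and online coresets for $\ell_p$ subspace approximation. We give short, independent proofs of both, with better bounds. The offline proof uses the trace of the projection onto a kernel. The online proof uses the fact that a random $(k+1)$-dimensional subspace contains a Gaussian vector orthogonal to any given $k$-dimensional subspace. No lemma of [WY23] is used.

## 1. Results and previous work

### 1.1 Offline

For $g:\mathbb R\to[0,\infty)$, write $\|B\|_g=\sum_{i,j}g(B_{ij})$ and $\mathrm{OPT}=\inf_{\operatorname{rank}L\le k}\|A-L\|_g$. The hypotheses of [WY23] are an approximate triangle inequality and at least linear growth:

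$$g(x_1+\dots+x_m)\le \mathsf{ati}_m\sum_j g(x_j),\qquad g(cx)\le \frac{|c|}{\mathsf{lin}}\,g(x)\quad(x\ne0,\ 0<|c|\le1).$$

These force $g(0)=0$: take $m\ge2$ nonzero numbers with sum zero and scale them towards zero. Hence the first inequality also holds with fewer terms, and the second also holds when $cx=0$.

As in [WY23], an oracle solves $\min_x\|Bx-b\|_g$ within a factor $\mathsf{reg}_m$ when $B$ has at most $m$ columns. Write $A_S$ for the columns of $A$ indexed by $S$.

**Theorem 1.** Let $A\in\mathbb R^{n\times d}$, $d\ge2$, $k\ge1$, $m=16k$ and $\delta\in(0,1)$. A polynomial-time algorithm with this oracle finds a set $S$ of at most $16k\log_2d$ columns and a matrix $X$ such that, with probability at least $1-\delta$,

$$\|A-A_SX\|_g\le O(\sqrt k)\,\frac{\mathsf{reg}_m\,\mathsf{ati}_m}{\mathsf{lin}}\,\mathrm{OPT}.$$

**Previous results.** Song, Woodruff and Zhong [SWZ19] obtained a leading factor $O(k\log k)$ for approximately monotone losses. The first theorem of [WY23] takes $s=O(k\log\log k)$, selects $O(s\log^2d)$ columns, and has distortion $O(\sqrt s)\,\mathsf{reg}_{O(s\log d)}\mathsf{ati}_{2s+1}/\mathsf{lin}$. Theorem 1 gives this with $s=16k$ and saves a further factor $\log d$ in the number of columns.

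Their proof builds well-conditioned spanning sets from John ellipsoid coresets. It then splits the columns into error level sets and analyzes each level. The simplest variant I know substitutes the linear-size volumetric spanners of [HK16], or the local-search construction of [BMV23]. That removes the $\log\log k$ but retains the level sets.

### 1.2 Online

Rows $a_1,\dots,a_n\in\mathbb R^d$ of $A$ arrive one at a time, with $n\ge2$. Each receives an irrevocable weight $w_i\ge0$ and is stored if $w_i>0$. The online condition number is $\kappa=\|A\|_2\max_t\|A_{\le t}^+\|_2$, where $A_{\le t}$ consists of the first $t$ rows.

As in [WY23], the algorithm knows $n$ and a bound on the input. We write this bound as $K\ge1$, where either

- $K\ge\kappa$, or
- $A$ has integer entries of absolute value at most $\Delta$, and $K=\sqrt d\,\Delta$.

**Theorem 2.** Fix $p\ge1$ and put $\rho=\max(1,p/2)$. For $k\ge1$ and $\varepsilon,\delta\in(0,1)$, there is an online algorithm that, with probability at least $1-\delta$, stores

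$$O_p\!\Big(\varepsilon^{-4}\,(k\log(nK))^{\rho}\,\log\tfrac n\delta\,\big(k\log\tfrac2\varepsilon+\log\tfrac n\delta\big)\Big)$$

rows and satisfies

$$\sum_{i\le t}w_i\operatorname{dist}(a_i,F)^p=(1\pm\varepsilon)\sum_{i\le t}\operatorname{dist}(a_i,F)^p$$

simultaneously for all $t\le n$ and all subspaces $F$ of dimension at most $k$. It runs in polynomial time in the real-arithmetic model and keeps $O_p(\varepsilon^{-2}k(d+k)\log(n/\delta))$ numbers as side information.

**Previous results.** The size bounds in the two main theorems of [WY23, Section 8], for integer and real inputs, are at least of order

$$(k\log(nK))^{2\rho}\,\log n\,\log\tfrac n\delta\,\big(\varepsilon^{-7}k^2+\varepsilon^{-10}\log\tfrac1\delta\big).$$

Theorem 2 therefore implies both. For integer inputs, [WY23] writes $\log(n\Delta)$, tacitly taking $\log d=O(\log(n\Delta))$. Some such convention is necessary: $0/1$ rows with supports of sizes $100^i$ must all be stored, as $F=\{0\}$ and $\varepsilon=1/2$ show.

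Their proof maintains a bicriteria subspace online and bounds how often it changes. It then uses representative subspaces and VC theory to remove the dependence on $d$.

The later root ridge leverage score method [WY25] achieves the nearly optimal dependence $\tilde O(k^\rho)$, also online. That is a factor $k$ better than Theorem 2, and I do not claim to reprove it. Its analysis still uses representative subspaces, together with sharp $\ell_p$ embedding theorems.

### 1.3 What is new

- **Offline:** one projection matrix replaces the spanning sets, and one threshold replaces the level sets. The same proof gives the $\ell_p$ column selection upper bounds of [WY23]. It also improves their Huber distortion from $O(k)$ to $O(\sqrt k)$, answering a question posed there.
- **Online:** the problem reduces directly to sampling in dimension $k+1$. Neither the algorithm nor the proof uses an approximately optimal subspace or a net of subspaces.

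The other results of [WY23], such as those on oblivious embeddings, clustering and active regression, are not treated here. My account of the literature is from memory.

## 2. Proof of Theorem 1

Fix $L$ of rank at most $k$ and put $E=A-L$. Let $a^i$ be column $i$ of $A$, and define

$$c(i\mid H)=\inf_x\|a^i-A_Hx\|_g,\qquad \Gamma=2\sqrt m\;\mathsf{ati}_m/\mathsf{lin}.$$

### 2.1 Most columns are fitted by the others

**Lemma 3.** Every set $V$ of at most $m$ columns has a subset $W$ with $|V\setminus W|\le2k$ and

$$\sum_{i\in W}c(i\mid V\setminus\{i\})\le\Gamma\,\|E_V\|_g.$$

*Proof.* Let $P$ be the orthogonal projection of $\mathbb R^V$ onto $\ker L_V$. The nonnegative numbers $1-P_{ii}$ sum to $\operatorname{rank}L_V\le k$. So $W=\{i:P_{ii}\ge1/2\}$ omits at most $2k$ indices.

Form $Z$ from $P$ by dividing column $i$ by $P_{ii}$ for $i\in W$ and zeroing the other columns. Then $\|Z\|_2\le2$. For $i\in W$, column $i$ has $Z_{ii}=1$ and squared length $1/P_{ii}\le2$. Thus every entry of $Z$ lies in $[-1,1]$.

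For $i\in W$, column $i$ of $A_VZ$ is $a^i$ minus a combination of the other columns in $V$. Since $L_VZ=0$, the sum in the lemma is at most $\|A_VZ\|_g=\|E_VZ\|_g$. Finally, for every row vector $y$,

$$\|yZ\|_g\le\frac{\mathsf{ati}_m}{\mathsf{lin}}\sum_jg(y_j)\sum_i|Z_{ji}|\le\Gamma\|y\|_g,\tag{1}$$

because each row of $Z$ has Euclidean length at most $2$. Sum (1) over the rows of $E_V$. ∎

### 2.2 The algorithm

The sample-and-discard scheme and its symmetry argument come from [CGK+17, SWZ19]. The trace count above is related to the leave-one-out analysis of leverage scores in [CLM+15].

Start with $T=[d]$ and $S=\emptyset$. While $t=|T|\ge m$, perform the following round.

1. Run $\lceil\log_2(\delta^{-1}\log_2d)\rceil$ independent trials. In each, choose a uniformly random $H\subset T$ of size $m-1$, and use the oracle to fit every column of $T$ on $A_H$.
2. Keep the trial whose $\lceil t/2\rceil$-th smallest cost is least. Add its $H$ to $S$. Remove its $\lceil t/2\rceil$ cheapest columns from $T$, recording their fits in $X$.

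At the end, add the remaining columns to $S$ and fit them exactly. If $d\ge m$, there are at most $\log_2(d/m)+1$ rounds. In all cases $|S|\le m\log_2d$.

### 2.3 Analysis

Let $e_1\ge\dots\ge e_d$ be the sorted $g$-costs of the columns of $E$.

**One round.** Put $\tau=e_{\lceil t/16\rceil}$. Call a column *heavy* if its cost in $E$ exceeds $\tau$. Fewer than $t/16$ columns are heavy.

Draw $H$ as in a trial, and draw $i$ uniformly from $T\setminus H$. Then $i$ is uniform in $T$, so it is heavy with probability at most $1/16$. Also, conditionally on $U=H\cup\{i\}$, the index $i$ is uniform in $U$.

Apply Lemma 3 to the non-heavy columns of $U$. Apart from at most $2k$ of them, their costs $c(j\mid U\setminus\{j\})$ sum to at most $\Gamma m\tau$. So at most $m/16=k$ further ones have cost above $16\Gamma\tau$. Therefore

$$\Pr\big[c(i\mid H)>16\Gamma\tau\big]\le\frac1{16}+\frac{3k}{16k}=\frac14.$$

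Columns in $H$ have cost zero. By Markov's inequality, with probability at least $1/2$ over $H$, at least half the columns $i\in T$ have $c(i\mid H)\le16\Gamma\tau$.

With probability at least $1-\delta$, every round contains such a trial. In that case, each column removed in a round of size $t$ costs at most $16\Gamma\,\mathsf{reg}_m\,e_{\lceil t/16\rceil}$.

**Summing.** Label the columns removed in that round by $j=\lfloor t/2\rfloor+1,\dots,t$. No label is used in two rounds, and $e_{\lceil t/16\rceil}\le e_{\lceil j/16\rceil}$. Hence

$$\|A-A_SX\|_g\le16\Gamma\,\mathsf{reg}_m\sum_{j=1}^de_{\lceil j/16\rceil}\le256\,\Gamma\,\mathsf{reg}_m\,\|A-L\|_g.\tag{2}$$

The algorithm does not depend on $L$, so we may let $\|A-L\|_g$ decrease to $\mathrm{OPT}$. This proves Theorem 1. ∎

### 2.4 Huber and $\ell_p$ losses

**Corollary 4.** With constant-factor regression, the same algorithm selects $O(k\log d)$ columns and has distortion

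- $O(k^{|1/2-1/p|})$ in the entrywise $\ell_p$ norm, for $1\le p\le\infty$;
- $O(\sqrt k)$ for the Huber loss.

*Proof.* Bound (2) holds for any $\Gamma$ such that $\|yZ\|_g\le\Gamma\|y\|_g$ in (1).

For $g(x)=|x|^p$, comparison with the Euclidean norm gives $\|yZ\|_p\le2m^{|1/2-1/p|}\|y\|_p$. Take $p$-th roots in (2). The resulting constant is uniform in $p$, so $p=\max(2,\log_2(nd))$ handles $\ell_\infty$.

The Huber loss is $g(x)=x^2/2$ for $|x|\le1$ and $g(x)=|x|-1/2$ otherwise. It is $1$-Lipschitz and at most $x^2/2$, so $g(a+b)\le a^2/2+|b|$. Split $y=u+v$, where $u$ holds the entries of absolute value at most $1$ and $v$ holds the rest. Then

$$\|yZ\|_g\le\tfrac12\|uZ\|_2^2+\|vZ\|_1\le2\|u\|_2^2+2\sqrt m\,\|v\|_1\le4\sqrt m\,\|y\|_g.\qquad∎$$

For $p<2$, this distortion was obtained up to logarithmic factors by Mahankali and Woodruff [MW21]. For $p>2$, [WY23] obtained it using Lewis weights and spectral sparsification.

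## 3. Proof of Theorem 2

Discard zero rows. We may assume $k<n$ and $\varepsilon\ge1/n$, since otherwise the size bound allows storing every row. After rescaling $\varepsilon$ and $\delta$ by constants, it suffices to obtain error $O_p(\varepsilon)$ and failure probability $3\delta$, with $\varepsilon$ small in terms of $p$.

Put $r=k+1$. Throughout, $G$ is a $d\times r$ matrix of independent standard Gaussians, and $b_i=G^\top a_i\in\mathbb R^r$. Almost surely, every $b_i$ is nonzero.

### 3.1 The key observation

**Lemma 5.** For every subspace $F$ of dimension at most $k$, there is a vector $z_F=z_F(G)\in\mathbb R^r$ such that, for every $i$,

$$\langle b_i,z_F\rangle\sim N\big(0,\operatorname{dist}(a_i,F)^2\big).$$

*Proof.* Let $P$ be the orthogonal projection onto $F$. Since $\operatorname{rank}(PG)<r$, we can choose a unit vector $z_F\in\ker(PG)$ as a measurable function of $PG$. The Gaussian matrices $PG$ and $(I-P)G$ are independent. Thus $Gz_F=(I-P)Gz_F$ has law $N(0,I-P)$. Take its inner product with $a_i$. ∎

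### 3.2 Two standard facts in dimension $r$

Call numbers $s_1,\dots,s_n$ *valid scores* for $b_1,\dots,b_n$ if

$$|\langle b_i,z\rangle|^p\le s_i\sum_{j\le i}|\langle b_j,z\rangle|^p\qquad\text{for all }i\text{ and all }z\in\mathbb R^r.$$

*Sampling with probabilities $q_i$* means independently setting $w_i=1/q_i$ with probability $q_i$, and $w_i=0$ otherwise. Set

$$\Lambda=6r\log_2\frac{2nrK}{\varepsilon},\qquad \lambda=\frac3{\varepsilon^2}\ln\frac{2n(3/\varepsilon)^r}{\delta\varepsilon^2}.$$

**Lemma 6 (online scores).** Scores $s_i(G)\ge0$ can be computed online from the $b_i$, in $O(r^2)$ memory and $O(r^3)$ time per row, with the following properties. They always sum to at most $\Lambda^\rho$. With probability at least $1-\varepsilon^2$ over $G$, they are valid.

**Lemma 7 (sampling).** Fix nonzero $b_i\in\mathbb R^r$ with valid scores $s_i$, and sample with probabilities $q_i\ge\min(1,\lambda s_i)$. With probability at least $1-\delta\varepsilon^2$, for all $t$ and $z$,

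$$\Big|\sum_{i\le t}(w_i-1)|\langle b_i,z\rangle|^p\Big|\le O_p(\varepsilon)\sum_{i\le t}|\langle b_i,z\rangle|^p.$$

Both are proved in Section 3.4.

### 3.3 The algorithm and its analysis

Draw $N=\lceil\varepsilon^{-2}\ln(n/\delta)\rceil$ independent copies $G_1,\dots,G_N$ of $G$. When $a_i$ arrives, compute

$$u_i=\max_{j\le N}s_i(G_j),$$

and sample the row with probability $q_i=\min(1,\lambda u_i)$. This is the whole algorithm. The time and memory bounds follow from Lemma 6.

**Size.** We always have $\sum_iq_i\le\lambda N\Lambda^\rho$. By Chernoff's bound, at most $2\lambda N\Lambda^\rho$ rows are stored, except with probability $\delta$. This is the claimed size.

To prove correctness, we test the weights against a fresh matrix $G$ that the algorithm never sees.

**Step 1: each $u_i$ dominates most fresh scores.** Choose a quantile $\theta_i$ satisfying

$$\Pr[s_i(G)>\theta_i]\le\varepsilon^2\le\Pr[s_i(G)\ge\theta_i].$$

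Then $\Pr[u_i<\theta_i]\le(1-\varepsilon^2)^N\le\delta/n$. So, except with probability $\delta$,

$$\Pr_G[s_i(G)>u_i]\le\varepsilon^2\qquad\text{for every }i.\tag{3}$$

Fix $G_1,\dots,G_N$ satisfying (3).

**Step 2: the weights work for most $G$.** Fix a $G$ whose scores are valid. Apply Lemma 7 with $q_i$ and $w_i$ replaced by $1$ whenever $s_i(G)>u_i$. With probability at least $1-\delta\varepsilon^2$ over $w$,

$$\Big|\sum_{i\le t:\ s_i(G)\le u_i}(w_i-1)|\langle b_i,z\rangle|^p\Big|\le O_p(\varepsilon)\sum_{i\le t}|\langle b_i,z\rangle|^p\quad\text{for all }t,z.\tag{4}$$

By Fubini's theorem and Markov's inequality, with probability at least $1-\delta$ over $w$,

$$\Pr_G[\text{the scores are valid but (4) fails}]\le\varepsilon^2.$$

Fix such a $w$. Let $\Omega_i$ be the event, over $G$, that (4) holds and $s_i(G)\le u_i$. By Lemma 6 and (3), $\Pr_G[\Omega_i]\ge1-3\varepsilon^2$.

**Step 3: average over $G$.** All of the algorithm's randomness is now fixed. Take any $t$ and any $F$ of dimension at most $k$. Write $\mu_p=\mathbb E|N(0,1)|^p$ and

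$$D_i=\operatorname{dist}(a_i,F)^p,\qquad D_i'=\mu_p^{-1}\,\mathbb E_G\big[\mathbf 1_{\Omega_i}\,|\langle b_i,z_F\rangle|^p\big].$$

By Lemma 5, omitting the indicator would give exactly $D_i$. Cauchy–Schwarz therefore gives

$$0\le D_i-D_i'\le\mu_p^{-1}\sqrt{3\varepsilon^2\mu_{2p}}\;D_i=O_p(\varepsilon)D_i.\tag{5}$$

Put $z=z_F(G)$ in (4) and integrate over those $G$ for which (4) holds. This yields

$$\Big|\sum_{i\le t}(w_i-1)D_i'\Big|\le O_p(\varepsilon)\sum_{i\le t}D_i.$$

Since (5) holds term by term and $w_i\ge0$,

$$\sum_{i\le t}w_iD_i=(1\pm O_p(\varepsilon))\sum_{i\le t}w_iD_i'=(1\pm O_p(\varepsilon))\sum_{i\le t}D_i.$$

This proves Theorem 2. ∎

### 3.4 Proofs of the two standard facts

**Proof of Lemma 7.** This is the classical Bernstein-and-net argument; see, for example, [DDH+09].

Fix $t$. The vectors $y=(\langle b_i,z\rangle)_{i\le t}$ form a subspace of $\ell_p^t$ of dimension at most $r$. A unit vector in it has $|y_i|^p\le s_i$. So the independent centered variables $(w_i-1)|y_i|^p$ are bounded by $1/\lambda$ in absolute value, and their variances sum to at most $1/\lambda$. By Bernstein's inequality, their sum exceeds $\varepsilon$ in absolute value with probability at most $2e^{-\lambda\varepsilon^2/3}$.

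The unit sphere of the subspace has an $\varepsilon$-net of size at most $(3/\varepsilon)^r$. Take a union bound over these nets for all $t$. Except with probability $\delta\varepsilon^2$, the seminorm $\phi(y)=(\sum_{i\le t} w_i|y_i|^p)^{1/p}$ lies in $[1-\varepsilon,1+\varepsilon]$ on each net.

The maximum $\phi^*$ on the sphere then satisfies $\phi^*\le1+\varepsilon+\varepsilon\phi^*$, so $\phi^*\le3$. Hence $\phi=1\pm4\varepsilon$ on the whole sphere. Raise this to the power $p$. ∎

**Proof of Lemma 6.** We use online Lewis weights and the determinant potential, following [CMP16, WY22].

Start with $M_0=0$. Put $\tau_i=b_i^\top M_{i-1}^+b_i$ if $b_i\in\operatorname{range}M_{i-1}$, and $\tau_i=\infty$ otherwise. Define

$$\ell_i=\min(1,\tau_i)^{p/2},\qquad M_i=M_{i-1}+\ell_i^{1-2/p}b_ib_i^\top,\qquad \Lambda_i=\sum_{j\le i}\ell_j.$$

Set $s_i(G)=\Lambda^{\rho-1}\ell_i$ if $\Lambda_i\le\Lambda$, and $s_i(G)=0$ otherwise. These scores sum to at most $\Lambda^\rho$.

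*The scores are valid if $\Lambda_n\le\Lambda$.* Fix $i$ and $z$, and write

$$y_j=|\langle b_j,z\rangle|,\qquad Q^2=z^\top M_iz=\sum_{j\le i}\ell_j^{1-2/p}y_j^2.$$

For $j\le i$ we have $y_j\le\ell_j^{1/p}Q$. This follows from Cauchy–Schwarz if $\tau_j<1$, and from $M_i\succeq b_jb_j^\top$ otherwise. Moreover,

$$Q^p\le\Lambda_i^{\rho-1}\sum_{j\le i}y_j^p.\tag{6}$$

For $p\ge2$, this is Hölder's inequality. For $p<2$, substitute $y_j^{2-p}\le\ell_j^{2/p-1}Q^{2-p}$ in the formula for $Q^2$. Combining (6) with $y_i^p\le\ell_iQ^p$ proves validity.

*With probability at least $1-\varepsilon^2$, we have $\Lambda_n\le\Lambda$.* Let $h=\min(r,\operatorname{rank}A)$ and $R=\max_i\|a_i\|_2$. Consider the first $h$ rows at which the rank of $A_{\le t}$ increases. Let $\alpha_1,\dots,\alpha_h$ be their distances from the spans of their predecessors. Then

$$\alpha_1\cdots\alpha_h\ge(R/K)^h.\tag{7}$$

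In the real case, such a distance at time $t$ equals $\|A_{\le t}v\|_2$ for a unit vector $v$ in the row span of $A_{\le t}$. It is therefore at least $1/\|A_{\le t}^+\|_2\ge R/K$. In the integer case, $\prod_l\alpha_l^2$ is a positive integer Gram determinant, and $R\le K$.

The matrix $G^\top$ sends the orthonormal Gram–Schmidt vectors of these rows to independent standard Gaussians. So, almost surely, the rank of $M_i$ increases at exactly these $h$ times. The corresponding distances for the $b_i$ are $\alpha_l\chi_l$, where $\chi_l$ is the length of a standard Gaussian in dimension $r-l+1\ge1$.

Track the product of the nonzero eigenvalues of $M_i$. The $l$-th rank increase multiplies it by $(\alpha_l\chi_l)^2$, by a Schur complement. Every other step multiplies it by $1+\ell_i^{1-2/p}\tau_i\ge1+\ell_i\ge2^{\ell_i}$. Also, (6) and $\Lambda_n\le n$ give $\|M_n\|_2\le n^2\max_i\|b_i\|_2^2$. Therefore

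$$2^{\Lambda_n-h}\prod_{l\le h}(\alpha_l\chi_l)^2\le\big(n^2\max_i\|b_i\|_2^2\big)^h.\tag{8}$$

We have $\Pr[\chi_l<x]\le x$ and $\mathbb E\sum_i\|b_i\|_2^2\le nrR^2$. So, with probability at least $1-\varepsilon^2$, all $\chi_l\ge\varepsilon^2/(2r)$ and all $\|b_i\|_2^2\le2nrR^2/\varepsilon^2$. Then (7) and (8) give

$$\Lambda_n\le h\log_2\big(16n^3r^3K^2/\varepsilon^6\big)\le\Lambda.\qquad∎$$
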